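\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bbZ{{\mathbb Z}}
\def\bbQ{{\mathbb Q}}
\def\bbK{{\mathbb K}}
\def\bbF{{\mathbb F}}
\def\BB{{\mathcal B}}
\def\BP{{\mathcal B\mathcal P}}
\def\BC{{\mathcal B\mathcal C}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fn{{\mathfrak n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Faithful representations of braidlike groups]
{The size of faithful representations of braid-permutation groups}
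\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin braid groups have faithful matrix representations of quadratic dimension.
We show that braid-permutation groups (also called welded, or loop, braid groups)
have nothing comparable. Over any field, a faithful representation of the group
on $n\ge 3$ strings has dimension at least $2^{2^{(n-1)/2}}$. In the opposite
direction, we prove that the upper-triangular McCool groups are linear. Their
faithful representations are given by explicit formulae, and may be chosen unitary.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\subsection{}

Drinfel'd \cite{Drin} represented the Artin braid group $\BB_n$ in a completed
algebra of horizontal chord diagrams and permutations. Each finite-dimensional
module over the uncompleted algebra turns this universal representation into a
matrix representation. One such module, of dimension $n(n-1)/2$, leads to the
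Lawrence--Krammer representation; see \cite{Ma}. That representation is faithful,
by the theorems of Bigelow \cite{Big} and Krammer \cite{Kr}.

\subsection{}

Berceanu and Papadima \cite{BP} carried the universal half of this picture over to
the {\em braid-permutation groups} $\BP_n$ of Fenn--Rim\'anyi--Rourke \cite{FRR}.
The group $\BP_n$ consists of the automorphisms of the free group $\bbF_n$ that
permute the generators up to conjugacy. Its pure subgroup is the {\em McCool group}
$\BC_n$, with generators $a_{ij}$. It is proved in \cite{BP} that
$a_{ij}\mapsto \exp(v_{ij})$ defines a faithful representation $R_n$ of $\BC_n$ in
an algebra of oriented chord diagrams, and that it extends to $\BP_n$.

The finite-dimensional half has remained open. We have
$\BB_n\subset \BP_n\subset \Aut(\bbF_n)$, and the largest of these groups is not
linear for $n\ge 3$, by Formanek--Procesi \cite{FP}. The linearity of $\BP_n$ is
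Problem 15.9 in \cite{KN}. Many constructions have been transplanted from braids
to $\BP_n$: extensions of the Burau and Lawrence--Krammer representations \cite{Ba},
homological representations \cite{PS}, the Long--Moody procedure \cite{BS}, and
local representations of several kinds \cite{KMRW, NO}. As far as we know, the
existing negative results concern particular families. Our main result applies to
all representations.

\begin{theorem}
\label{thm:main}
Let $n\ge 3$. Over any field, a faithful representation of $\BP_n$, or of a
subgroup of finite index in $\BP_n$, has dimension at least
$$ 2^{\,2^{(n-1)/2}}\, .$$
\end{theorem}

For $n=13$ the bound is $2^{64}$, whereas $\BB_{13}$ embeds in dimension $78$.
Any sequence of representations of the groups $\BP_n$ whose dimensions grow
polynomially, exponentially or factorially is unfaithful for all large $n$.
This covers every family on the tensor powers $V^{\otimes n}$ of a finite-dimensional
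space, in particular those defined by $R$--matrices.

\subsection{}

The theorem has a counterpart for representations of free groups.

\begin{theorem}
\label{thm:orbit}
Let $n\ge 3$. If the isomorphism class of a faithful representation of $\bbF_n$
has a finite orbit under $\BC_n$, then its dimension is at least $2^{2^{(n-1)/2}}$.
\end{theorem}

By contrast, $\BB_n$ fixes the class of a faithful representation of $\bbF_n$ of
dimension $n(n+1)/2$, since $\bbF_n\rtimes \BB_n\subset \BB_{n+1}$.

Like Formanek and Procesi, we begin by restricting a representation to a product
of free groups and examining its composition factors. Their argument then uses an
element conjugating the diagonal to one of the factors, which we do not have.
We work instead with three commuting copies of $\bbF_{n-2}$ in $\BC_n$.
If two of them act faithfully on the same composition factor, the dimension is at
least the square of the one needed for $n-2$ strings. Otherwise, suitable subgroups
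of the three copies annihilate one another. The heart of the paper is
Theorem \ref{thm:split}, which rules out this second case.

\subsection{}

The {\em upper-triangular} McCool group $\BC_n^+$ is generated by the $a_{ij}$ with
$i>j$. It has the same Betti numbers and lower central series ranks as the pure
braid group \cite{CPVW}, and a faithful universal representation $R_n^+$
\cite[Section 5]{BP}. We know of no earlier proof of its linearity for general $n$.
The result below is proved in Section \ref{sec:upper}.

\begin{theorem}
\label{thm:upper}
Let $n\ge 3$. The group $\BC_n^+$ has an explicit faithful representation over
$\bbZ[t^{\pm 1},s_1,\dots,s_n]$, of dimension less than $2^{2^{n-1}}$, which
specializes to a faithful unitary representation. Over any field, a faithful
representation of $\BC_n^+$ has dimension at least $2^{n-2}$.
\end{theorem}

This representation is a finite-dimensional specialization of $R_n^+$; see
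Remark \ref{rem:special}.

We stress what is not proved here. Theorem \ref{thm:main} does not exclude faithful
representations of enormous dimension. Thus the linearity of $\BP_n$, for a fixed
$n\ge 3$, is left undecided.

\section{Free subgroups of McCool groups}
\label{sec:free}

We collect the group-theoretic tools. In Sections \ref{sec:free}--\ref{sec:lower},
$\bbK$ is an algebraically closed field of any characteristic, and all
representations are finite-dimensional over $\bbK$. For lower bounds this is no
restriction, since scalars may be extended.

\subsection{}

Let $x_1,\dots,x_n$ be a basis of $\bbF_n$. The automorphism $a_{ij}$ sends $x_i$
to $x_j^{-1}x_ix_j$ and fixes the other generators. McCool \cite{MC} proved that
$\BC_n$ is presented by the generators $a_{ij}$, $i\ne j$, and the commutator relations
\begin{equation}
\label{eq:mc}
(a_{ik},a_{jk})=1\, ,\qquad (a_{ij},a_{ik}a_{jk})=1\, ,\qquad (a_{ij},a_{kl})=1\, ,
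\end{equation}
where different letters denote different indices. We have
$\BP_n=\BC_n\rtimes\Sigma_n$. For $m\le n$, we view $\bbF_m$ inside $\bbF_n$ and
$\BC_m$ inside $\BC_n$ in the usual way.

\begin{lemma}
\label{lem:power}
For $k\ge 1$, the rule $a_{ij}\mapsto a_{ij}^k$ defines an injective endomorphism
$\psi_k$ of $\BC_n$. Every subgroup of finite index in $\BP_n$ contains
$\psi_k(\BC_n)$ for some $k$.
\end{lemma}

\begin{proof}
The relations \eqref{eq:mc} are preserved, because
$a_{ik}^{r}a_{jk}^{r}=(a_{ik}a_{jk})^{r}$ for all $r$. Let $\iota$ be the injective
endomorphism $x_i\mapsto x_i^k$ of $\bbF_n$. The equality
$\psi_k(\phi)\circ\iota=\iota\circ\phi$ holds for the generators, hence for all
$\phi\in\BC_n$. Therefore $\psi_k$ is injective. For the last claim, choose $k$
so that the subgroup contains every $a_{ij}^k$.
\end{proof}

For $w\in\bbF_n$, let $w^{(0)}$ be the inner automorphism $x\mapsto wxw^{-1}$.
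If $1\le j\le n$ and $w$ does not involve $x_j$, let $w^{(j)}$ be the automorphism
which sends $x_j$ to $w^{-1}x_jw$ and fixes the other generators. For $n\ge 2$,
each map $w\mapsto w^{(j)}$ is an injective homomorphism into $\BC_n$.
The following properties are immediate from the definitions. (By convention, no
word involves $x_0$.)
\begin{itemize}
\item[{\bf (C)}] If $i\ne j$, and $u,w$ involve neither $x_i$ nor $x_j$, then
$u^{(i)}$ commutes with $w^{(j)}$.
\item[{\bf (D)}] For $j\ge 1$, the product $w^{(0)}w^{(j)}$ fixes $x_j$, hence
commutes with $x_j^{(0)}$.
\item[{\bf (N)}] If $w\in\bbF_m$ and $\phi\in\BC_m$, and if $j=0$ or $j>m$, then
$\phi\, w^{(j)}\phi^{-1}=\phi(w)^{(j)}$.
\end{itemize}

\subsection{}

In a non-abelian free group, a non-trivial normal subgroup is again non-abelian
free, and finitely many such subgroups have non-trivial intersection.

\begin{lemma}
\label{lem:factor}
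A faithful representation of a non-abelian free group has a faithful composition factor.
\end{lemma}

\begin{proof}
The intersection of the kernels of the composition factors acts unipotently.
It is thus nilpotent and normal, hence trivial. So one of the kernels is trivial.
\end{proof}

Denote by $d_n$ the least dimension of a faithful representation of $\BC_n$
over $\bbK$, with $d_n=\infty$ if there is none.

\begin{prop}
\label{prop:orbit}
Let $\sigma\colon\bbF_m\to\GL(W)$ be faithful and irreducible, with $m\ge 2$.
If its isomorphism class has a finite $\BC_m$--orbit, then $\dim W\ge d_m$.
\end{prop}

\begin{proof}
Choose $k$ so that $\psi_k(\BC_m)$ fixes the class of $\sigma$. Schur's lemma
gives a homomorphism $\pi\colon\BC_m\to\PGL(W)$ with
$$ \pi(\phi)\,\sigma(w)\,\pi(\phi)^{-1}=\sigma(\psi_k(\phi)(w))\, .$$
It is injective, since $\sigma$ and $\psi_k$ are. Lift $\pi(a_{ij})$ to
$g_{ij}\in\GL(W)$, and set $r=\dim W$.

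If the commutator of two matrices $g,g'$ is a scalar, this scalar has determinant
one, so $g^r$ commutes with $g'$. Moreover, $g_{il}^rg_{jl}^r$ is a scalar multiple
of $(g_{il}g_{jl})^r$. Hence the matrices $g_{ij}^r$ satisfy \eqref{eq:mc}.
They define a linear representation of $\BC_m$ on $W$ which lifts $\pi\circ\psi_r$,
and is therefore faithful.
\end{proof}

\begin{corollary}
\label{cor:factor}
Let $V$ be a representation of $\BC_n$, let $2\le m\le n$, and let $j=0$ or $j>m$.
Make $\bbF_m$ act on $V$ by $w\mapsto w^{(j)}$. Then every faithful composition
factor of this action has dimension at least $d_m$.
\end{corollary}

\begin{proof}
By (N), $\BC_m$ permutes the finitely many isomorphism classes of composition factors.
\end{proof}

\section{Split structures}
\label{sec:split}

We isolate the situation in which the commuting copies of a free group annihilate
one another, and show that it never occurs in a faithful representation.

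\subsection{}

Let $N$ be a group, and set $G=N*\langle b\rangle*\langle c\rangle$, with $b$ and
$c$ of infinite order. Let $\fn\subset\bbK[N]$ be the augmentation ideal.
Denote by $\fb$ the non-unital subalgebra of $\bbK[G]$ generated by the spaces
$b^k\fn b^{-k}$, $k\in\bbZ$. Define $\fc$ in the same way, using $c$.
When $G$ acts on a space $V$, we use the same letter for an element of $\bbK[G]$
and for the corresponding operator.

\begin{definition}
A {\em split structure} on a representation $V$ of $G$ is a pair of algebra maps,
$\fb\to\End(V)$, $u\mapsto u'$, and $\fc\to\End(V)$, $u\mapsto u''$, with the
following properties.
\begin{itemize}
\item[{\bf (S1)}] For $u,v\in\fb$, we have $uv'=v'u=0$, the operator $u'$ commutes
with $b$, and $u+u'$ commutes with $c$.
\item[{\bf (S2)}] For $u,v\in\fc$, we have $uv''=v''u=0$, the operator $u''$ commutes
with $c$, and $u+u''$ commutes with $b$.
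\item[{\bf (S3)}] For $u,v\in\fn$, we have $u'v''=v''u'=0$.
\end{itemize}
\end{definition}

A split structure restricts to a split structure when $N$ is replaced by a subgroup,
or when $b$ and $c$ are replaced by powers.

\begin{theorem}
\label{thm:split}
If $N$ is a non-abelian free group, then no faithful representation of $G$ has a
split structure.
\end{theorem}

The proof takes three lemmas. The first one reduces us to irreducible representations.

\begin{lemma}
\label{lem:descent}
Let $V$ have a split structure, and let $R$ be the image of $\bbK[G]$ in $\End(V)$.
\begin{enumerate}
\item \label{de1}
A submodule $V_1$ with $R\fn V_1=V_1$ is stable under all operators $u'$ and $u''$.
\item \label{de2}
A composition factor $Y$ of $V$ with $\fn Y\ne 0$ has a split structure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=u'$. Then $f\fn=\fn f=0$, so $f$ commutes with $N$. It also commutes with $b$,
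and $[f,c]=-[u,c]\in R$. Hence $[f,R]\subset R$. The same conclusions hold for $f=u''$.

Part \eqref{de1}. We have $fR\fn V_1=[f,R]\,\fn V_1\subset V_1$.

Part \eqref{de2}. Write $Y=V_1/V_2$, with $V_1$ a submodule of least possible
dimension. Since $R\fn Y=Y$, the submodule $R\fn V_1$ maps onto $Y$, so it equals
$V_1$. Thus $fV_1\subset V_1$. For $v\in V_2$, we have
$\fn Rfv=\fn[R,f]v\subset V_2$. The image of $fv$ in $Y$ therefore generates a
submodule killed by $\fn$, which must be zero. So every $f$ acts on $Y$, and
(S1)--(S3) are inherited.
\end{proof}

\subsection{}

Call an invertible operator {\em connected} if the Zariski closure of the group it
generates is connected. Every invertible operator has a connected power, and the
property passes to subquotients.

The next lemma shows that irreducibility turns two mutually annihilating actions
into a tensor factorization. Note that no semisimplicity is assumed.

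\begin{lemma}
\label{lem:tensor}
Let $\fa$ be a non-unital algebra, and let $\lambda,\mu\colon\fa\to\End(Y)$ be
algebra maps with $\lambda(\fa)\mu(\fa)=\mu(\fa)\lambda(\fa)=0$. Assume that
$\lambda(\fa)$ is not nilpotent. Set $\delta=\lambda+\mu$ and $E=\delta(\fa)$.
Let $h$ be a connected operator which normalizes $\lambda(\fa)$ and centralizes
$\mu(\fa)$, and let $S$ be a set of operators centralizing $E$.

If $Y$ is irreducible under $\lambda(\fa)$, $h$ and $S$, then the following hold.
\begin{enumerate}
\item \label{te1}
There is an idempotent $p$, centralizing $E$, with $\lambda=p\delta$ and
$\mu=(1-p)\delta$.
\item \label{te2}
The algebra $E$ is simple and contains the identity of $Y$.
\item \label{te3}
The centralizer of $E$ is generated, as a unital algebra, by $S$, $p$ and one more
element $h_1$. Both $p$ and $h_1$ lie in the unital algebra generated by
$\lambda(\fa)$ and $h$.
\end{enumerate}
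\end{lemma}

\begin{proof}
Call a subspace invariant if it is stable under $\lambda(\fa)$, $h$ and $S$.
The map $\delta$ is multiplicative, and
\begin{equation}
\label{eq:ld}
\lambda(\fa^{k+1})=\delta(\fa^k)\lambda(\fa)=\lambda(\fa)\delta(\fa^k)\, .
\end{equation}
The same equalities hold for $\mu$.

Part \eqref{te1}. For large $k$, the spaces $Y_\lambda=\lambda(\fa^k)Y$ and
$Y_\mu=\mu(\fa^k)Y$ do not depend on $k$. By \eqref{eq:ld},
$Y_\lambda+Y_\mu=\delta(\fa^k)Y$. The left side is stable under $\lambda(\fa)$ and
$h$, and the right side is stable under $S$. As $Y_\lambda\ne 0$, we get
$Y_\lambda+Y_\mu=Y$.

Likewise, for large $k$, the subspace killed by $\delta(\fa^k)$ equals the subspace
killed by both $\lambda(\fa^k)$ and $\mu(\fa^k)$. It is invariant and proper, hence
zero. Now $\lambda(\fa)$ kills $Y_\mu$ and $\mu(\fa)$ kills $Y_\lambda$. Therefore
$Y_\lambda\cap Y_\mu=0$. The projection $p$ onto $Y_\lambda$ along $Y_\mu$ has the
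required properties.

Part \eqref{te2}. The ideal $J_0=\{z\in E\mid pz=0\}$ lies in $\mu(\fa)$. So $J_0Y$
is an invariant subspace of $Y_\mu$, and $J_0=0$. Thus $z\mapsto pz$ is an
isomorphism $E\cong\lambda(\fa)$.

Let $J\ne 0$ be an ideal of $E$ such that $h$ normalizes $pJ$. Then
$JY=pJY\oplus(1-p)JY$ is invariant, so $JY=Y$. Applied to the radical, this shows that
$E$ is semisimple. Being connected, $h$ normalizes each simple factor of $pE$.
Hence every simple factor $J$ of $E$ satisfies $JY=Y$. There is thus only one,
and its unit is the identity of $Y$.

Part \eqref{te3}. By the Skolem--Noether theorem, there is a unit $g\in E$ with
$h(pz)h^{-1}=p\,gzg^{-1}$ for all $z\in E$. Set $h_1=(pg+1-p)^{-1}h$. This operator
centralizes $pE$ and $(1-p)E$, hence $E$. Since $p$ and $pg^{-1}$ belong to
$\lambda(\fa)$, both $p$ and $h_1$ lie in the stated algebra.

Let $Z$ be the centralizer of $E$, so that $\End(Y)=E\otimes Z$. Let $Z_1\subset Z$
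be the unital algebra generated by $S$, $p$ and $h_1$. Then $E\otimes Z_1$ contains
$\lambda(\fa)$, $h$ and $S$. By Burnside's theorem it equals $\End(Y)$, whence $Z_1=Z$.
\end{proof}

\subsection{}

A split structure gives two such factorizations, one for $b$ and one for $c$.
We now compare them.

\begin{lemma}
\label{lem:three}
Let $N=\langle a\rangle$ be infinite cyclic. Let $Y$ be an irreducible representation
of $G$ with a split structure, on which $b$ and $c$ are connected. Suppose that
$$ a-1=\kappa e\, ,\qquad (a-1)'=\kappa e'\, ,\qquad (a-1)''=\kappa e''\, ,$$
where $\kappa\in\bbK^*$ and $e,e',e''$ are orthogonal idempotents with sum $1$.
Then one of $e,e',e''$ is zero.
\end{lemma}

\begin{proof}
Assume that none is zero. Apply Lemma \ref{lem:tensor} with $\fa=\fb$,
$\lambda(u)=u$, $\mu(u)=u'$, $h=b$ and $S=\{c\}$. We obtain a simple unital algebra
$E_b$, whose centralizer is generated by $c$, an idempotent $p\ne 0$, and an element
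$b_1$. Let $R_b$ be the unital algebra generated by $e$ and $b$. Then $pE_b$ and $b_1$
lie in $R_b$. The algebra $E_b$ contains $e+e'$, hence also $e''$.

Exchanging the roles of $b$ and $c$, we obtain a simple unital algebra $E_c$ and an
idempotent $q$ centralizing it. The algebra $E_c$ commutes with $b$, and $(1-q)E_c$
commutes with $c$. Moreover, $E_c$ contains $e+e''$ and $e'$, and
\begin{equation}
\label{eq:q}
q(e+e'')=e\, ,\qquad (1-q)(e+e'')=e''\, .
\end{equation}

We claim that $e+e''$ is a primitive idempotent of $E_c$. Take
$$\ell\in(e+e'')E_c(e+e'')\, .$$
By \eqref{eq:q}, $\ell$ commutes with $e$ and $e''$. It also commutes with $b$,
hence with all of $R_b$.

Consider the operator $\ell e''=(1-q)\ell$. It commutes with $c$, since it lies in
$(1-q)E_c$. It commutes with $p$ and $b_1$, because these lie in $R_b$ and centralize
$e''\in E_b$. So $\ell e''$ commutes with the centralizer of $E_b$, and therefore
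$\ell e''\in e''E_be''$.

For $z\in e''E_be''$, the element $pz\in R_b$ commutes with $\ell$ and with $e''$.
Thus $p\,[\ell e'',z]=0$. As $E_b$ is simple and $p\ne 0$, this gives
$[\ell e'',z]=0$. So $\ell e''$ is central in the matrix algebra $e''E_be''$, that is,
$(1-q)\ell\in\bbK e''$. Finally, $q\ne 1$ by \eqref{eq:q}, so multiplication by $1-q$
is injective on the simple algebra $E_c$. Hence $\ell\in\bbK(e+e'')$, as claimed.

In a matrix algebra acting on $Y$, a primitive idempotent has the least rank among
the non-zero idempotents. Since $0\ne e'\in E_c$, we infer that
$$ \rk e'\ge \rk e+\rk e''\, .$$
By symmetry, $\rk e''\ge\rk e+\rk e'$. Adding these inequalities gives $e=0$,
a contradiction.
\end{proof}

\subsection{}

{\em Proof of Theorem} \ref{thm:split}. Suppose that $V$ is faithful and has a split
structure. Replacing $b$ and $c$ by powers, we may assume that they are connected.
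By Lemmas \ref{lem:factor} and \ref{lem:descent}\eqref{de2}, we may also assume that
$V$ is irreducible.

Apply Lemma \ref{lem:tensor} with $\fa=\fn$, $\lambda(u)=u$, $\mu(u)=u'+u''$, $h=1$
and $S=\{b,c\}$. The map $\mu$ is multiplicative by (S3), and
$\delta(u)=u+u'+u''$ commutes with $b$ and $c$ by (S1) and (S2). The algebra
$\lambda(\fn)$ is not nilpotent, since the non-nilpotent group $N$ acts faithfully.
We obtain a factorization $V=U\otimes Y$, with $\delta(\fn)=\End(U)\otimes 1$.

Choose $u_1\in\fn$ with $\delta(u_1)=1$, and let $e,e',e''$ be the operators
$u_1,u_1',u_1''$. They annihilate one another and add up to $1$, so they are orthogonal
idempotents. For $u\in\fn$, we have
\begin{equation}
\label{eq:corner}
u=e\delta(u)=\delta(u)e\, ,\quad u'=e'\delta(u)=\delta(u)e'\, ,\quad
u''=e''\delta(u)=\delta(u)e''\, .
\end{equation}
Thus $e,e',e'',b,c$ all act through the factor $Y$. Since $V$ is irreducible, $Y$ is
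irreducible under $e$, $b$ and $c$.

None of the three idempotents is zero. Indeed, if $e=0$, then $N$ acts trivially.
If $e'=0$, then $N$ commutes with $c$, by (S1). If $e''=0$, then $N$ commutes with $b$,
by (S2). Each case contradicts faithfulness.

The formula $w\mapsto 1+\delta(w-1)$ defines a non-trivial irreducible representation
of $N$ on $U$. By Kolchin's theorem, some $a\in N$ has an eigenvector $\xi\in U$ with
eigenvalue $1+\kappa\ne 1$. By \eqref{eq:corner}, the operators $a-1$, $(a-1)'$ and
$(a-1)''$ act on $\xi\otimes Y$ as $\kappa e$, $\kappa e'$ and $\kappa e''$.
So $\xi\otimes Y$ is an irreducible submodule for
$\langle a\rangle*\langle b\rangle*\langle c\rangle$, on which $a\ne 1$. It inherits a
split structure, by Lemma \ref{lem:descent}\eqref{de1} applied to this subgroup.
This contradicts Lemma \ref{lem:three}. \hfill $\square$

\section{Lower bounds for faithful representations}
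\label{sec:lower}

We now return to McCool groups, and prove Theorems \ref{thm:main} and \ref{thm:orbit}.

\subsection{}

Both theorems follow from two recursive inequalities.

\begin{theorem}
\label{thm:rec}
The numbers $d_n$ have the following properties.
\begin{enumerate}
\item \label{r1} For $n\ge 3$, $d_n\ge 2d_{n-1}$.
\item \label{r2} For $n\ge 4$, $d_n\ge d_{n-2}^{\,2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be a faithful representation of $\BC_n$, of dimension $d$. Recall that an
irreducible representation of a direct product of groups is a tensor product of
irreducible representations of the factors. Note also that $d_m\ge 2$ for $m\ge 2$.

Part \eqref{r1}. By (C), $\bbF_{n-1}\times\bbF_{n-1}$ acts on $V$ through the copies
$w^{(0)}$ and $w^{(n)}$. By Lemma \ref{lem:factor} and Corollary \ref{cor:factor},
there is a composition factor whose first tensor factor has dimension at least
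$d_{n-1}$, and one whose second tensor factor does. If they are distinct, then
$d\ge 2d_{n-1}$. If they coincide, then $d\ge d_{n-1}^2\ge 2d_{n-1}$.

Part \eqref{r2}. Assume that $d<d_{n-2}^2$. The group $(\bbF_{n-2})^3$ acts on $V$
through the copies $w^{(j)}$, $j\in\{0,n-1,n\}$. Each composition factor is a tensor
product of three irreducible representations of $\bbF_{n-2}$. By
Corollary \ref{cor:factor}, at most one of the three is faithful.

Let $N_0\subset\bbF_{n-2}$ be the intersection of the kernels of all the unfaithful
tensor factors which occur. It is a non-abelian free group. Denote its augmentation
ideal by $\fn_0$, and extend $w\mapsto w^{(j)}$ linearly. For distinct
$i,j\in\{0,n-1,n\}$, the product $\fn_0^{(i)}\fn_0^{(j)}$ kills every composition
factor. Hence, on $V$,
$$ (\fn_0^d)^{(i)}\,(\fn_0^d)^{(j)}=\big(\fn_0^{(i)}\fn_0^{(j)}\big)^d=0\, .$$
Let $N$ be the $d$--th term of the lower central series of $N_0$. It is non-abelian free,
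and its augmentation ideal $\fn$ lies in $\fn_0^d$. Therefore
\begin{equation}
\label{eq:zero}
\fn^{(i)}\,\fn^{(j)}=0\quad\mbox{on } V,\quad\mbox{for distinct } i,j\in\{0,n-1,n\}\, .
\end{equation}

Set $b=x_{n-1}$ and $c=x_n$. The subgroup
$G=N*\langle b\rangle*\langle c\rangle$ of $\bbF_n$ acts faithfully on $V$, by
$w\mapsto w^{(0)}$. Define $u'=u^{(n)}$ for $u\in\fb$, and $u''=u^{(n-1)}$ for
$u\in\fc$. We check that this is a split structure.

The algebra $\fb$ is generated by the elements $g-1$, with $g\in b^kNb^{-k}$.
Conjugating $\fn^{(0)}\fn^{(n)}=0$ by $(b^k)^{(0)}(b^l)^{(n)}$, and using (C), we find
that $uv'=v'u=0$ for all $u,v\in\fb$. By (C) again, $u'$ commutes with $b^{(0)}$.
The map $u\mapsto u+u'$ is thus multiplicative, and it sends $g-1$ to
$g^{(0)}g^{(n)}-1$. This operator commutes with $c^{(0)}$, by (D). So (S1) holds.
Property (S2) follows by symmetry, and (S3) is a case of \eqref{eq:zero}.

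This contradicts Theorem \ref{thm:split}.
\end{proof}

\subsection{}

{\em Proof of Theorems} \ref{thm:main} {\em and} \ref{thm:orbit}.
Theorem \ref{thm:rec}\eqref{r1} gives $d_3\ge 4$ and $d_4\ge 8$. So the inequality
$d_n\ge 2^{2^{(n-1)/2}}$ holds for $n=3,4$, and it follows for all $n\ge 3$ from
Theorem \ref{thm:rec}\eqref{r2}. By Lemma \ref{lem:power}, a subgroup of finite index in
$\BP_n$ contains a copy of $\BC_n$. This proves Theorem \ref{thm:main}.

If the class of a faithful representation of $\bbF_n$ has a finite orbit, then so do the
classes of its composition factors. One of them is faithful, by Lemma \ref{lem:factor},
and has dimension at least $d_n$, by Proposition \ref{prop:orbit}. This proves
Theorem \ref{thm:orbit}. \hfill $\square$

\begin{remark}
Kernels appear on very few strings. A representation of $\BP_n$ of dimension $d\ge 2$
is already unfaithful on $\BC_m$, whenever $3\le m\le n$ and
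$m>1+2\log_2\log_2 d$. For small $n$, the bound $d_n\ge 2^{n-1}$ from
Theorem \ref{thm:rec}\eqref{r1} is also useful. It shows that $\BP_n$ has no faithful
representation of the Lawrence--Krammer dimension $n(n-1)/2$, for any $n\ge 3$.
\end{remark}

\begin{remark}
Let $G_1,\dots,G_{2n}$ be non-trivial groups, and pick an element
$y_i\in G_{2i-1}*G_{2i}$ of infinite order, for each $i$. Let $a_{ij}$ act on
$G_1*\cdots*G_{2n}$ by $g\mapsto y_j^{-1}gy_j$ on $G_{2i-1}*G_{2i}$, and trivially on
the other factors. The relations \eqref{eq:mc} hold. The resulting action of $\BC_n$
restricts to the standard one on the free group $\langle y_1,\dots,y_n\rangle$, so it
is faithful. Hence the bound of Theorem \ref{thm:main} also holds for
$\Aut(G_1*\cdots*G_{2n})$, for instance for the automorphism group of the universal
Coxeter group of rank $2n$.
\end{remark}

\section{Linearity of upper-triangular McCool groups}
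\label{sec:upper}

Theorem \ref{thm:rec}\eqref{r2} used both $a_{n,n-1}$ and $a_{n-1,n}$. When only one
generator from each such pair is kept, faithful representations can be built one string
at a time. We use the classical method of detecting a free product by the leading
coefficient in a new variable; see for instance \cite{Sh}. Here the new generator must
also commute with certain automorphisms. We achieve this by building it from the
identity matrix and the trace.

\subsection{}

Set $\Lambda=\bbZ[t^{\pm1},s_1,\dots,s_n]$. Define free $\Lambda$--modules by
$$ W_0=0\, ,\qquad W_m=\End(W_{m-1})\oplus\Lambda\, .$$
Their ranks satisfy $r_m=r_{m-1}^2+1$. Thus $r_1,r_2,\ldots=1,2,5,26,\dots$, and
$r_m<2^{2^{m-1}}$. Consider the vector $v=(\mathrm{id},1)\in W_m$ and the linear form
$$ \varphi(X,z)=z+s_m\tr(X-z\cdot\mathrm{id})\, .$$
Since $\varphi(v)=1$, the operator $P_m\colon y\mapsto\varphi(y)v$ is an idempotent.

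It follows from (N) that $\BC_m^+$ is the semidirect product of
$\{w^{(m)}\mid w\in\bbF_{m-1}\}$ and $\BC_{m-1}^+$. We define $\rho_m$ inductively.
For $w\in\bbF_{m-1}$ and $\phi\in\BC_{m-1}^+$, set
\begin{equation}
\label{eq:rho}
\left\{
\begin{array}{lll}
\rho_m(w)\,(X,z) & = & (\rho_{m-1}(w)\,X,\ z)\, ;\\
\rho_m(x_m) & = & 1+(t-1)P_m\, ;\\
\rho_m(w^{(m)})\,(X,z) & = & (X\,\rho_{m-1}(w)^{-1},\ z)\, ;\\
\rho_m(\phi)\,(X,z) & = & (\rho_{m-1}(\phi)\,X\,\rho_{m-1}(\phi)^{-1},\ z)\, .
\end{array}
\right.
\end{equation}

\begin{lemma}
The formulae \eqref{eq:rho} define a representation of $\bbF_m\rtimes\BC_m^+$ on $W_m$.
\end{lemma}

\begin{proof}
The first two formulae define a representation of $\bbF_m$. By induction,
$\rho_m(\phi)$ conjugates $\rho_m(w)$ to $\rho_m(\phi(w))$, and $\rho_m(w^{(m)})$ to
$\rho_m(\phi(w)^{(m)})$. In particular, the last two formulae define a representation of
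$\BC_m^+$. Left and right multiplications commute, so $\rho_m(w^{(m)})$ centralizes
$\rho_m(\bbF_{m-1})$.

It remains to examine the action on $x_m$. Conjugating $X$ by an invertible matrix
preserves both $v$ and $\varphi$, hence commutes with $P_m$. Therefore $\rho_m(\phi)$ and
$\rho_m(w)\rho_m(w^{(m)})$ commute with $\rho_m(x_m)$. The second fact says that
$\rho_m(w^{(m)})$ conjugates $\rho_m(x_m)$ to $\rho_m(w^{-1}x_mw)$, as required.
\end{proof}

\begin{lemma}
\label{lem:trace}
Set $\tau_m(w)=\tr\rho_m(w)-r_m$. Then $\tau_m(w)\ne 0$, for every $1\ne w\in\bbF_m$.
\end{lemma}

\begin{proof}
We use induction on $m$, and may replace $w$ by a conjugate. If $w\in\bbF_{m-1}$, then
$\tau_m(w)=r_{m-1}\tau_{m-1}(w)\ne 0$. If $w=x_m^k$, then $\tau_m(w)=t^k-1\ne 0$.

Otherwise, we may assume that $w=w_1x_m^{k_1}\cdots w_lx_m^{k_l}$, with $l\ge 1$,
$1\ne w_i\in\bbF_{m-1}$ and $k_i\ne 0$. Expand the product, using
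$\rho_m(x_m^k)=1+(t^k-1)P_m$. Consider a term containing $j\ge 1$ factors $P_m$. Apart
from the coefficients $t^k-1$, its trace is a product of $j$ expressions
$$ \varphi(\rho_m(u)v)=1+s_m\tau_{m-1}(u)\, ,\qquad u\in\bbF_{m-1}\, .$$
The matrices of $\rho_{m-1}$ do not involve $s_m$. Hence the coefficient of $s_m^l$ in
$\tau_m(w)$ is $\prod_{i=1}^l(t^{k_i}-1)\,\tau_{m-1}(w_i)$, which is not zero.
\end{proof}

\subsection{}

{\em Proof of Theorem} \ref{thm:upper}. By Lemma \ref{lem:trace}, $\rho_n$ is faithful on
$\bbF_n$. An element $\phi\in\BC_n^+$ with $\rho_n(\phi)=1$ therefore fixes $\bbF_n$
pointwise, and is trivial. So $\rho_n$ is faithful on $\BC_n^+$.

Choose algebraically independent complex numbers $t,s_1,\dots,s_n$, with $|t|=1$,
$s_m>0$ and $s_mr_{m-1}<1$. The specialized representation is still faithful.
Equip $W_m$ inductively with the positive definite Hermitian form
$$ \langle(X,z),(X_1,z_1)\rangle=s_m\tr(XX_1^*)+(1-s_mr_{m-1})\,z\bar z_1\, .$$
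Then $\varphi=\langle\,\cdot\,,v\rangle$, so $P_m$ is an orthogonal projection.
By induction, all the operators \eqref{eq:rho} are unitary.

For the lower bound, work over an algebraically closed field. For $m\ge 2$, let $d_m^+$
be the least dimension of a faithful irreducible representation $\sigma$ of $\bbF_m$
whose class has a finite $\BC_m^+$--orbit. Clearly $d_m^+\ge 2$.

The group $\BC_m^+$ is presented by those relations \eqref{eq:mc} which involve only its
own generators; see \cite{CPVW} and \cite[Section 5]{BP}. So the proof of
Proposition \ref{prop:orbit} applies to $\sigma$. In the notation used there,
$x_i\mapsto\sigma(x_i^{kr})$ and $a_{ij}\mapsto g_{ij}^r$ define a representation of
$\bbF_m\rtimes\BC_m^+$, faithful on each of the two factors. For $m\ge 3$, apply the
argument of Theorem \ref{thm:rec}\eqref{r1} to the commuting copies $w$ and $w^{(m)}$ of
$\bbF_{m-1}$, both normalized by $\BC_{m-1}^+$. We get $d_m^+\ge 2d_{m-1}^+$, whence
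$d_m^+\ge 2^{m-1}$.

Finally, restrict a faithful representation of $\BC_n^+$ to the copy $w^{(n)}$ of
$\bbF_{n-1}$. By Lemma \ref{lem:factor} and (N), some composition factor has dimension at
least $d_{n-1}^+\ge 2^{n-2}$. \hfill $\square$

\begin{remark}
\label{rem:special}
Set $t=e^{\hbar}$, for a formal variable $\hbar$; this preserves faithfulness.
Then $\rho_m(x_m)=\exp(\hbar P_m)$. Induction on \eqref{eq:rho} gives
$\rho_n(a_{ij})=\exp(\hbar V_{ij})$, for matrices $V_{ij}$ over $\bbZ[s_1,\dots,s_n]$.
The coefficients of $\hbar^2$ in the relations \eqref{eq:mc} show that the $V_{ij}$,
$i>j$, satisfy the quadratic relations of the generators $v_{ij}$ from \cite{BP}.
Thus $\rho_n$ is obtained from the universal representation $R_n^+$ by the substitution
$v_{ij}\mapsto\hbar V_{ij}$. By Theorem \ref{thm:main}, a faithful specialization of
$R_n$ of this kind would need matrices of size at least $2^{2^{(n-1)/2}}$.
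\end{remark}

\end{document}
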